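\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}}
\newcommand{\ep}{\varepsilon}

\title{Counterexamples to the Hikita conjecture for Higgs and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
We show that the Hikita conjecture, recently proved for quiver gauge theories, is false for general gauge theories of cotangent type. We give an infinite family of representations of a double cover of $\GL_{2}^{3}$ for which the Higgs branch is smooth and the Coulomb branch is a cone with a symplectic resolution. The cohomology ring of the former and the coordinate ring of the fixed point scheme of the latter have the same dimension, but they are not isomorphic even as ungraded algebras. We compute both Hilbert series and identify the deformed fixed point scheme with the spectrum of the image of the equivariant Kirwan map.
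\end{abstract}

\section{Introduction}

In \cite{H}, Hikita reads a theorem of DeConcini-Procesi \cite{DP} and Tanisaki \cite{T} as an instance of symplectic duality \cite{BLPW}: the cohomology ring of a conical symplectic resolution is the coordinate ring of a torus fixed point scheme of the dual cone. He proves this for Hilbert schemes of the plane, Spaltenstein varieties and hypertoric varieties, and asks how generally it holds. All three examples come from gauge theories. In this paper we show that coming from a gauge theory is not sufficient, even when both sides have symplectic resolutions.

We begin with the setting. Let $G$ be a connected reductive group over $\C$, let $N$ be a representation of $G$, and let $F$ be a torus acting linearly on $N$ and commuting with $G$. Let $\mu:N\oplus N^{\ast}\rightarrow\mf{g}^{\ast}$ be the moment map. Take a character $\chi$ such that $G$ acts freely on the $\chi$-semistable locus of $\mu^{-1}(0)$. The Higgs branch is the smooth symplectic variety
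$$X=\mu^{-1}(0)/\!\!/_{\chi}G.$$
Let $M$ be the Coulomb branch of $(G,N)$ in the sense of Braverman-Finkelberg-Nakajima \cite{BFN}, and let $\cM\rightarrow\mf{f}$ be its deformation over the Lie algebra of $F$. The group $\TT=\mathrm{Hom}(\pi_{1}(G),\Gm)$ acts on both, and $\chi$ defines a cocharacter of $\TT$. We write $M^{\chi}$ and $\cM^{\chi}$ for its fixed point schemes. The Hikita conjecture for $(G,N)$ and its equivariant version assert that
\begin{align}\label{conj}
H^{\ast}(X,\C)\cong\C[M^{\chi}],\qquad H^{\ast}_{F}(X,\C)\cong\C[\cM^{\chi}].
\end{align}
There is also a quantized version, due to Nakajima \cite[Conjecture 8.9]{KTWWY}. After work on Dynkin quivers \cite{KTWWY} and the Jordan quiver \cite{KS}, the following result appeared in a recent preprint. We do not use it.

\begin{thm}[\cite{O}]\label{quiver}
The isomorphisms (\ref{conj}) exist if $(G,N)$ is the gauge theory of a framed quiver.
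\end{thm}

In the other direction, Hoang-Krylov-Matvieievskyi \cite{HKM} show that Hikita's isomorphism fails for some pairs consisting of a Slodowy variety and the affinization of $T^{\ast}(G/P)$ outside type A. They propose to replace the cohomology ring by a subring of tautological classes. Their pairs are defined by Lie theory and are not given as a GIT quotient and a Coulomb branch, so they do not decide (\ref{conj}).

We now describe our examples. Fix $n\geq1$. Let $V_{1},V_{2},V_{3}$ be two-dimensional vector spaces and set
$$V=V_{1}\otimes V_{2}\otimes V_{3},\qquad N=V_{1}\oplus V_{2}\oplus V_{3}\oplus V^{\oplus n}.$$
Let $G$ be the image of $\prod_{i=1}^{3}(\SL(V_{i})\times\Gm)$ in $\GL(N)$, where the $i$-th $\Gm$ scales the summand $V_{i}$ by a character $u_{i}$ and acts trivially on the other summands. Then $G$ is a connected double cover of $\prod_{i}\GL(V_{i})$. Let $F=\Gm^{n}$ scale the $n$ copies of $V$. We take any character $\chi=c_{1}u_{1}+c_{2}u_{2}+c_{3}u_{3}$ of $G$ with
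$$c_{i}\neq0,\qquad c_{i}\neq\pm c_{j}\quad(i\neq j),$$
for example $(c_{1},c_{2},c_{3})=(1,3,5)$. In Hilbert series, $t$ has degree $2$. We define a polynomial $h_{n}$ by
$$h_{n}(t)=\frac{1-3t^{4n-2}-3t^{4n-1}+2t^{6n-3}+6t^{6n-2}-3t^{8n-3}}{(1-t)^{3}}.$$

\begin{thm}\label{MainThm}
For every $n\geq1$, the following hold.
\begin{enumerate}
\item The group $G$ acts freely on the semistable locus of $\mu^{-1}(0)$, and $X$ is a conical symplectic resolution of dimension $16n-12$. The Coulomb branch $M$ is a cone and admits a projective symplectic resolution. We have $M^{\chi}=M^{\TT}$.
\item The Hilbert series of $H^{\ast}(X,\C)$ is $h_{n}(t)+t^{5n-3}$. The Hilbert series of $\C[M^{\TT}]$ is $h_{n}(t)+t^{6n-3}$.
\item The algebras $H^{\ast}(X,\C)$ and $\C[M^{\TT}]$ are not isomorphic, even if the gradings are ignored.
\end{enumerate}
\end{thm}

By specialization, the equivariant and quantized versions fail as well. For $n=1$ the dimensions are as follows:
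$$
\begin{array}{c|cccc}
\mbox{degree}&0&2&4&6\\ \hline
H^{\ast}(X,\C)&1&3&4&0\\
\C[M^{\TT}]&1&3&3&1
\end{array}
$$
In this case $M$ is the variety of square-zero matrices in $\mf{sp}_{6}$ (Appendix A).

The basic numerical predictions of symplectic duality do hold in these examples. We have $\dim H^{2}(X,\C)=\dim\TT=3$, and the fixed points on the two sides match. More precisely, the fixed point scheme computes a proper subring of equivariant cohomology, in agreement with the proposal of \cite{HKM}.

\begin{thm}\label{image}
The set $X^{F}$ consists of $d_{n}=32n^{3}-36n^{2}+12n$ points. The algebra $\C[\cM^{\TT}]$ is free of rank $d_{n}$ over $\C[\mf{f}]$. As a graded $\C[\mf{f}]$-algebra, it is isomorphic to the image of the Kirwan map $H^{\ast}_{G\times F}(\mathrm{pt})\rightarrow H^{\ast}_{F}(X,\C)$.
\end{thm}

The cause of the failure is simple. Since $V$ is a symplectic representation, the disconnected group $\mathrm{O}_{2n}$ acts on $X$. A reflection in this group fixes $H^{2}(X,\C)$, but changes the sign of one class of higher degree. On the other hand, $\C[M^{\TT}]$ is generated in degree $2$.

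Section 2 contains the proofs, except for the existence of a resolution of $M$, which is shown in Appendix B. We point out one limitation. Nakajima's first formulation of (\ref{conj}) in \cite{N} assumes that $G$ is a product of general linear groups. Our group is only a double cover of such a product. We do not settle the case of non-quiver representations of products of general linear groups.

\section{Gauge theories with trifundamental matter}

Let $T\subset G$ be the diagonal torus and let $\pm x_{i}$ be the weights of $\SL(V_{i})$ on $V_{i}$. The Weyl group $W=(\Z/2)^{3}$ changes the signs of the $x_{i}$. We set
$$w_{0}=x_{1}+x_{2}+x_{3},\qquad w_{i}=2x_{i}-w_{0}\quad(i=1,2,3),$$
so that $w_{0}+w_{1}+w_{2}+w_{3}=0$. With coordinates $m_{1},\ldots,m_{n}$ on $\mf{f}$, the weights of $T\times F$ on $N$ are $u_{i}\pm x_{i}$ and $\pm w_{s}+m_{l}$. Whenever the indices $i,j,k$ occur together, we assume $\{i,j,k\}=\{1,2,3\}$. Cohomology has complex coefficients.

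\subsection{Cohomology of the Higgs branch}

We identify $V^{\oplus n}\oplus(V^{\ast})^{\oplus n}$ with $U=V\otimes\C^{2n}$. Its symplectic form is the product of the invariant symplectic form $\omega$ on $V$ and a split symmetric form $\beta$ on $\C^{2n}$. Let $\iota\in\mathrm{O}_{2n}$ be the reflection exchanging the two vectors of one hyperbolic pair. It acts on $N\oplus N^{\ast}$, commutes with $G$, and preserves $\mu$.

Let $\nu:U\rightarrow(\mf{sl}_{2}^{3})^{\ast}$ be the moment map. Define $c\in(\mf{sl}_{2}^{3})^{\ast}$ by $\langle c,\xi\rangle=\sum_{i}c_{i}(\xi_{i})_{11}$. Let $T'$ be the image in $\GL(V)$ of the diagonal torus of $\SL_{2}^{3}$. Any three of the $w_{s}$ form a basis of its character lattice.

\begin{lem}\label{free}
The group $G$ acts freely on $\mu^{-1}(\chi)$ and on the semistable locus of $\mu^{-1}(0)$. We have
$$X_{\chi}:=\mu^{-1}(\chi)/G\cong\nu^{-1}(-c)/T'.$$
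\end{lem}

\begin{proof}
Write a point of $\mu^{-1}(\chi)$ as $((v_{i},v_{i}^{\ast})_{i},v)$ with $v\in U$. We have $\langle v_{i}^{\ast},v_{i}\rangle=c_{i}\neq0$. Using $G$, we may assume that $v_{i}$ is the first basis vector and $v_{i}^{\ast}$ is $c_{i}$ times the first dual basis vector. The stabilizer of these vectors is identified with $T'$ by its action on $V$, and the remaining equation is $\nu(v)=-c$.

Suppose that $v$ has a nontrivial stabilizer in $T'$. Then its weights belong to at most two of the four pairs $\pm w_{s}$. Any two pairs vanish on a diagonal element $\xi\in\mf{sl}_{2}^{3}$ with $(x_{i},x_{j},x_{k})=(1,\pm1,0)$ for suitable indices and sign. Thus $\xi v=0$, and $c_{i}\pm c_{j}=-\langle\nu(v),\xi\rangle=0$. This is a contradiction.

Let $\mu_{\mathbb{R}}$ be the real moment map for a maximal compact subgroup $K\subset G$. Multiplication by a suitable nonzero quaternion gives an identification
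\begin{align}\label{rot}
\mu_{\mathbb{R}}^{-1}(\chi)\cap\mu^{-1}(0)\cong\mu_{\mathbb{R}}^{-1}(0)\cap\mu^{-1}(\chi),
\end{align}
which is equivariant for $K$ and the compact form of $F$. By the Kempf-Ness theorem \cite{K}, each closed orbit in the semistable locus of $\mu^{-1}(0)$ meets the left hand side, and the stabilizer there is the complexification of the stabilizer in $K$. Hence these closed orbits are free. Every semistable orbit has one of them in its closure, and so equals it for dimension reasons.
\end{proof}

All points of $\mu^{-1}(\C^{\times}\chi)$ are semistable. Indeed, if $p$ has a limit under a cocharacter $\lambda$, then $\langle\mu(p),\lambda\rangle=0$. Therefore
$$\cX=\mu^{-1}(\C\chi)/\!\!/_{\chi}G\longrightarrow\C$$
is a smooth morphism of relative dimension $2(8n+6-12)=16n-12$, with fibers $X$ over $0$ and $X_{\chi}$ over $1$. The scaling action on $N\oplus N^{\ast}$ induces an action on $\cX$ which covers the action of weight $2$ on $\C$. Since $\cX$ is projective over an affine cone, the fixed locus is projective and every point has a limit at $0$. For such a family, restriction from $H^{\ast}(\cX)$ to the cohomology of any fiber is an isomorphism, and these groups carry pure Hodge structures \cite[\S1.3]{HR2}. Thus $H^{\ast}(X)\cong H^{\ast}(X_{\chi})$ is pure, and the isomorphism commutes with $\iota$.

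\begin{prop}\label{higgs}
The Hilbert series of the $\iota$-invariant part of $H^{\ast}(X)$ is $h_{n}(t)$, and that of the anti-invariant part is $t^{5n-3}$.
\end{prop}

\begin{proof}
We count points over $\mathbb{F}_{q}$, in large characteristic, by the Fourier transform method of Hausel \cite{Ha}. Let $X^{+}_{\chi}=X_{\chi}$, and let $X^{-}_{\chi}$ be its quadratic twist by $\iota$. The latter is obtained by replacing $\beta$ by the non-split form. Fix $\ep=\pm$ and put $Q=\ep q^{n}$. Let $\psi$ be a nontrivial additive character of $\mathbb{F}_{q}$. The Gauss sum of any nonzero multiple of the form $\beta$ of type $\ep$ equals $Q$.

For $\xi\in\mf{sl}_{2}^{3}(\mathbb{F}_{q})$, let $\kappa(\xi)$ be the dimension of its kernel on $V$. The quadratic form $\langle\nu(\cdot),\xi\rangle$ comes from the tensor product of $\omega(\xi\cdot,\cdot)$ and $\beta$. It is the orthogonal sum of $8-\kappa(\xi)$ nonzero multiples of $\beta$ and a zero form in $2n\kappa(\xi)$ variables. Its Gauss sum is thus $Q^{8+\kappa(\xi)}$. By Lemma \ref{free},
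$$\#X^{\ep}_{\chi}(\mathbb{F}_{q})=\frac{q^{8n-9}}{(q-1)^{3}}\,\Sigma,\qquad\Sigma=\sum_{\xi}\psi(\langle c,\xi\rangle)\,(Q^{\kappa(\xi)}-1).$$
Here we have subtracted $\sum_{\xi}\psi(\langle c,\xi\rangle)=0$.

The number $\kappa(\xi)$ depends only on the determinants of the $\xi_{i}$ and on which $\xi_{i}$ vanish. For $\delta\in\mathbb{F}_{q}$, counting the off-diagonal entries gives
$$\sum_{-\det\xi_{i}=\delta}\psi(c_{i}(\xi_{i})_{11})=q\sum_{a^{2}=\delta}\psi(c_{i}a).$$
So we may replace the character sum over $\xi_{i}$ by a weighted sum over the following matrices: $\mathrm{diag}(a_{i},-a_{i})$ with $a_{i}\neq0$ and weight $q\psi(c_{i}a_{i})$, the zero matrix with weight $1$, and one nonzero nilpotent matrix with weight $q-1$. In the last two cases we put $a_{i}=0$. There are three kinds of terms with $\kappa\neq0$.
\begin{itemize}
\item We have $a=0$. Then $\kappa=8,4,4,3$ when $0,1,2,3$ of the $\xi_{i}$ are nonzero.
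\item The vector $a$ lies on one of the six punctured lines $a_{i}=\pm a_{j}\neq0$, $a_{k}=0$. Then $\kappa=4$ if $\xi_{k}=0$, and $\kappa=2$ otherwise. The sum of $\psi(\sum c_{i}a_{i})$ over each punctured line is $-1$.
\item All $a_{i}$ are nonzero and $a$ lies on one of the four planes $w_{s}(a)=0$. Then $\kappa=2$. Each plane contains three of the six lines, so the sum of $\psi(\sum c_{i}a_{i})$ over these points of the plane is $0-1+3=2$.
\end{itemize}
Hence
\begin{align*}
\Sigma&=(Q^{8}-1)+3q(q-1)(Q^{4}-1)+(q-1)^{3}(Q^{3}-1)\\
&\qquad-6q^{2}\bigl\{(Q^{4}-1)+(q-1)(Q^{2}-1)\bigr\}+8q^{3}(Q^{2}-1)\\
&=Q^{8}-3q(q+1)Q^{4}+(q-1)^{3}Q^{3}+2q^{2}(q+3)Q^{2}-3q^{3}.
\end{align*}
This gives
$$\#X^{\ep}_{\chi}(\mathbb{F}_{q})=q^{16n-12}\bigl(h_{n}(q^{-1})+\ep q^{-(5n-3)}\bigr).$$
The number of points of $X_{\chi}/\iota$ is the average of these two numbers. By Katz's theorem \cite[Appendix]{HR1}, a polynomial point count equals the $E$-polynomial of compactly supported cohomology. We apply this to $X_{\chi}$ and $X_{\chi}/\iota$. Purity and Poincar\'e duality give the assertion.
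\end{proof}

\subsection{Results of Braverman-Finkelberg-Nakajima}

Let $\cA=\C[\cM]$. It is flat over $\C[m]=\C[\mf{f}]$ with $\cA/(m)=\C[M]$, and it contains
$$H:=H^{\ast}_{G\times F}(\mathrm{pt})=\C[u_{i},x_{i}^{2},m_{l}].$$
We write a coweight of $T$ as $\lambda=(a;b)$, where $a_{i}=x_{i}(\lambda)$ and $b_{i}=u_{i}(\lambda)$. The coweight lattice is given by
$$a_{i}\in\tfrac{1}{2}\Z,\qquad b_{i}-a_{i}\in\Z,\qquad a_{1}+a_{2}+a_{3}\in\Z.$$
The simple coroots are $(e_{i};0)$, where $e_{i}$ is the standard basis vector. Thus $\lambda$ is dominant if all $a_{i}\geq0$. Its class in $\pi_{1}(G)$ is $b$, so $\TT$ is a torus of rank $3$.

Let $\cA^{\mathrm{ab}}=\bigoplus_{\lambda}\C[u,x,m]\,r^{\lambda}$, with the product
\begin{align}\label{ab}
r^{\lambda}r^{\lambda'}=r^{\lambda+\lambda'}\prod_{\rho}\rho^{(|\rho(\lambda)|+|\rho(\lambda')|-|\rho(\lambda+\lambda')|)/2}.
\end{align}
Here $\rho$ runs over the weights of $T\times F$ on $N$.

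\begin{thm}[{\cite[\S\S4--6]{BFN}}]\label{BFN}
There is an embedding of $H$-algebras $\cA\subset\cA^{\mathrm{ab}}[(x_{1}x_{2}x_{3})^{-1}]^{W}$, which is $\TT$-equivariant if $r^{(a;b)}$ is given weight $b$. The algebra $\cA$ is spanned by elements
\begin{align}\label{lead}
M_{\lambda}(f)=\sum_{g\in W/W_{\lambda}}g\left(\frac{f\,r^{\lambda}}{\prod_{i}x_{i}^{2a_{i}}}\right)+(\mbox{lower terms}),
\end{align}
where $\lambda=(a;b)$ is dominant and $M_{\lambda}(f)$ depends linearly on $f\in\C[u,x,m]^{W_{\lambda}}$. The lower terms involve only $r^{\lambda'}$ such that the dominant conjugate of $\lambda'$ is smaller than $\lambda$. The degree of $M_{\lambda}(f)$ is $\deg f+\sum_{\rho}|\rho(\lambda)|-4\sum_{i}a_{i}$, where linear forms have degree $2$.
\end{thm}

We say that an element of $\cA$ has leading term $(\lambda,f)$ if it has the shape (\ref{lead}). By triangularity, a subspace of $\cA$ which contains an element with each possible leading term is equal to $\cA$.

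For calculations, we choose a square root of each $\rho$ in an algebraic closure of $\C(u,x,m)$. By (\ref{ab}), we may then write
\begin{align}\label{sqrt}
r^{\lambda}=z^{\lambda}\prod_{\rho}\rho^{|\rho(\lambda)|/2},
\end{align}
where the $z^{\lambda}$, $\lambda\in(\frac{1}{2}\Z)^{6}$, are Laurent monomials.

\subsection{Monopole operators}

We set $P(w)=\prod_{l}(m_{l}^{2}-w^{2})$. For $w=\pm w_{s}$, we put $P(w)^{1/2}=\prod_{l}(w+m_{l})^{1/2}(-w+m_{l})^{1/2}$. For signs $\sigma,\ep$, we define
\begin{align*}
E_{i}^{\sigma,\ep}&=z^{(\sigma e_{i}/2;\,\ep e_{i}/2)}(u_{i}+\sigma\ep x_{i})^{1/2},\\
\varrho_{ij}^{\sigma}&=P(x_{i}+\sigma x_{j}+x_{k})^{1/2}P(x_{i}+\sigma x_{j}-x_{k})^{1/2}.
\end{align*}
Let $\Phi_{ij}^{\sigma}=(\varrho_{ij}^{\sigma})^{2}$. The product $\varrho=\varrho_{ij}^{+}\varrho_{ij}^{-}=\prod_{s}P(w_{s})^{1/2}$ does not depend on $i$ and $j$. Since $E_{i}^{\sigma,\ep}E_{i}^{-\sigma,-\ep}=u_{i}+\sigma\ep x_{i}$, we have
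\begin{align}\label{det}
\sum_{\ep}\ep E_{i}^{\sigma,\ep}E_{i}^{\sigma',-\ep}=\begin{cases}2\sigma x_{i}&\mbox{ if }\sigma'=-\sigma,\\0&\mbox{ if }\sigma'=\sigma.\end{cases}
\end{align}

For minuscule coweights there are no lower terms in (\ref{lead}). Hence $\cA$ contains the elements
\begin{align*}
r_{i}^{\ep}&=r^{(0;\ep e_{i})}=E_{i}^{+,\ep}E_{i}^{-,\ep},\\
Y_{ij}^{\ep,\delta}(f)&=\sum_{\sigma,\tau=\pm}\frac{f(\sigma x_{i},\tau x_{j})}{\sigma\tau x_{i}x_{j}}\,\varrho_{ij}^{\sigma\tau}E_{i}^{\sigma,\ep}E_{j}^{\tau,\delta}\qquad(f\in\C[x_{i},x_{j}]).
\end{align*}
We also put $Z_{ij}^{\ep,\ep'}(f)=\sum_{\delta=\pm}\delta\,Y_{ij}^{\ep,\delta}(f)\,Y_{ij}^{\ep',-\delta}(1)$. Applying (\ref{det}) to the index $j$, we obtain
\begin{align}\label{Z}
Z_{ij}^{\ep,\ep'}(f)=\frac{2}{x_{i}^{2}}\sum_{\sigma,\tau}\frac{f(\sigma x_{i},\tau x_{j})}{\tau x_{j}}\Bigl(\Phi_{ij}^{\sigma\tau}E_{i}^{\sigma,\ep}E_{i}^{-\sigma,\ep'}-\varrho\,E_{i}^{\sigma,\ep}E_{i}^{\sigma,\ep'}\Bigr).
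\end{align}

\begin{lem}\label{gen}
The $H$-algebra $\cA$ is generated by the $r_{i}^{\ep}$ and the $Y_{ij}^{\ep,\delta}(f)$. Consequently $M$ is a cone, $\cM^{\chi}=\cM^{\TT}$, and $H\rightarrow\C[\cM^{\TT}]$ is surjective.
\end{lem}

\begin{proof}
We follow the proof of finite generation in \cite[\S6]{BFN}. Call the following coweights basic:
$$(0;\ep e_{i}),\qquad\left(\tfrac{e_{i}+e_{j}}{2};\tfrac{\ep e_{i}+\delta e_{j}}{2}\right),\qquad\left(e_{i};\tfrac{\ep+\ep'}{2}e_{i}\right).$$
Let $\cA'$ be the $H$-subalgebra generated by the elements in the statement. For $\lambda$ of the third kind and $g\in\C[x_{i}]$, formula (\ref{Z}) shows that $Z_{ij}^{\ep,\ep'}(x_{j}g)$ has leading term $(\lambda,-4g)$. So every leading term with $\lambda$ basic occurs in $\cA'$.

We claim that each dominant $\lambda=(a;b)$ is a sum of basic coweights, such that no weight of $N$ takes values of opposite signs on two summands. If the $a_{i}$ satisfy the triangle inequalities, write
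$$a=\sum_{i<j}(a_{i}+a_{j}-a_{k})\frac{e_{i}+e_{j}}{2}.$$
Then $w_{0},-w_{1},-w_{2},-w_{3}$ are nonnegative on all summands. If $a_{i}\geq a_{j}+a_{k}$, write
$$a=(a_{i}-a_{j}-a_{k})e_{i}+2a_{j}\frac{e_{i}+e_{j}}{2}+2a_{k}\frac{e_{i}+e_{k}}{2}.$$
Then the four forms $x_{i}\pm x_{j}\pm x_{k}$ are nonnegative on all summands. In both cases the coefficients are nonnegative integers.

Next we distribute each $b_{i}$ among the summands. If $|b_{i}|\leq a_{i}$, this can be done by choosing the signs in the basic coweights, and then $x_{i}\pm u_{i}\geq0$ on all summands. If $\ep b_{i}>a_{i}$, we choose all these signs to be $\ep$ and add copies of $(0;\ep e_{i})$. Then $\ep u_{i}\pm x_{i}\geq0$ on all summands. This proves the claim.

For such a decomposition, leading terms multiply, by (\ref{ab}). Moreover $\C[u,x,m]^{W_{\lambda}}$ is generated over $H$ by the $x_{i}$ with $a_{i}>0$, and each such $x_{i}$ is allowed for some summand. Thus all leading terms occur in $\cA'$, and $\cA'=\cA$.

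The generators have positive degrees $2$ and $4n-2+\deg f$. Their $\chi$-weights $\pm c_{i}$ and $(\pm c_{i}\pm c_{j})/2$ are nonzero. So they generate the ideal of $\cM^{\chi}$ and also that of $\cM^{\TT}$. The remaining assertions follow.
\end{proof}

Put $y_{i}=x_{i}^{2}$. Since $P$ is even, there are unique $p_{0},\ldots,p_{3}\in\C[y,m]$ with
$$P(x_{1}+x_{2}+x_{3})=p_{0}+x_{2}x_{3}p_{1}+x_{1}x_{3}p_{2}+x_{1}x_{2}p_{3}.$$
For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, we set
$$R_{0}=p_{0}^{2}-y_{1}y_{2}p_{3}^{2},\qquad R_{i}=p_{0}p_{i}-y_{i}p_{j}p_{k},\qquad D_{i}=y_{j}p_{k}^{2}-y_{k}p_{j}^{2}.$$
Substituting $y_{i}=u_{i}^{2}$, we define
$$B=\C[u,m]/(R_{0},R_{1},R_{2},R_{3},\,u_{1}D_{1},u_{2}D_{2},u_{3}D_{3}).$$

\begin{lem}\label{rel}
The surjection $H\rightarrow\C[\cM^{\TT}]$ factors through $B$.
\end{lem}

\begin{proof}
The kernel contains $r_{i}^{+}r_{i}^{-}=u_{i}^{2}-x_{i}^{2}$. By (\ref{det}) and (\ref{Z}), it also contains
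\begin{align*}
Z_{ij}^{+,-}(1)-Z_{ij}^{-,+}(1)&=8(\Phi_{ij}^{+}-\Phi_{ij}^{-})/x_{i}x_{j},\\
Z_{ij}^{+,-}(x_{i}x_{j})-Z_{ij}^{-,+}(x_{i}x_{j})&=8(\Phi_{ij}^{+}+\Phi_{ij}^{-}),\\
Z_{ij}^{+,-}(x_{j})-Z_{ik}^{+,-}(x_{k})&=4u_{i}(\Phi_{ij}^{+}+\Phi_{ij}^{-}-\Phi_{ik}^{+}-\Phi_{ik}^{-})/x_{i}^{2}.
\end{align*}
We have $\Phi_{ij}^{\pm}=(p_{0}\pm x_{i}x_{j}p_{k})^{2}-y_{k}(x_{j}p_{i}\pm x_{i}p_{j})^{2}$. For cyclic $(i,j,k)$, this gives
\begin{align}\label{Phi}
\begin{split}
\Phi_{ij}^{+}-\Phi_{ij}^{-}&=4x_{i}x_{j}R_{k},\\
\Phi_{ij}^{+}+\Phi_{ij}^{-}-\Phi_{ik}^{+}-\Phi_{ik}^{-}&=4y_{i}D_{i},\\
\Phi_{13}^{+}+\Phi_{13}^{-}&=2(R_{0}+y_{3}D_{3}).
\end{split}
\end{align}
Hence $R_{k}$, $u_{i}D_{i}$ and $R_{0}$ lie in the kernel.
\end{proof}

\begin{lem}\label{upper}
The Hilbert series of $B/(m)$ is coefficientwise at most $h_{n}(t)+t^{6n-3}$.
\end{lem}

\begin{proof}
We put $m=0$, so $P(w)=(-1)^{n}w^{2n}$. If $n=1$, then $p_{0}=-y_{1}-y_{2}-y_{3}$ and $p_{i}=-2$. In this case $B/(m)=\C[u]/(u_{1}^{2},u_{2}^{2},u_{3}^{2})$, whose Hilbert series is $(1+t)^{3}=h_{1}(t)+t^{3}$.

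Assume $n\geq2$. We first regard $p_{0},\ldots,p_{3}$ as independent variables and study
$$S=\C[y,p_{0},\ldots,p_{3}]/(R_{0},\ldots,R_{3},D_{1},D_{2},D_{3}).$$
The ring $S_{0}=\C[y,p_{1}^{2},p_{2}^{2},p_{3}^{2}]/(D_{1},D_{2},D_{3})$ is the coordinate ring of $2\times3$ matrices of rank at most one. It is a Cohen-Macaulay domain of dimension $4$. The ring $S_{1}=\C[y,p_{1},p_{2},p_{3}]/(D_{1},D_{2},D_{3})$ is free over $S_{0}$ on the eight squarefree monomials in $p_{1},p_{2},p_{3}$. By the relations $R_{0},\ldots,R_{3}$, the ring $S$ is spanned by $S_{1}$ and $p_{0}\C[y]$.

Consider the homomorphism $S\rightarrow\C[p_{1},p_{2},p_{3},\zeta]$ given by $y_{i}\mapsto p_{i}^{2}\zeta$ and $p_{0}\mapsto p_{1}p_{2}p_{3}\zeta$. It is injective on $S_{1}$ and on $p_{0}\C[y]$. Take a monomial of degree $e$ in $\zeta$ whose three $p$-exponents are odd. Its total $p$-degree is at least $2e+3$ if it comes from $S_{1}$, and is $2e+1$ if it comes from $p_{0}\C[y]$. So the homomorphism is injective and $S=S_{1}\oplus p_{0}\C[y]$. Sorting by the parities of the $p$-exponents, we get an isomorphism of $S_{0}$-modules
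$$S\cong S_{0}^{\oplus7}\oplus(S_{0}+\zeta S_{0}).$$
The last summand is isomorphic to the ideal $(p_{1}^{2},y_{1})\subset S_{0}$. The quotient by this ideal is a hypersurface of dimension $3$, so the ideal has depth $4$. Thus $S$ is Cohen-Macaulay of dimension $4$.

In the variable $s=t^{2}$, the elements $y_{i}$, $p_{0}$ and $p_{i}$ have degrees $1$, $n$ and $n-1$. By the Hilbert-Burch resolution of $S_{0}$, the Hilbert series of $S$ is
$$\frac{1-3s^{2n-1}+s^{2n}+s^{4n-3}}{(1-s)^{3}(1-s^{n-1})^{3}}+\frac{s^{n}}{(1-s)^{3}}.$$

Let $C$ be the quotient of $S$ by the four equations which give $p_{0},\ldots,p_{3}$ their values in $\C[y]$. At a point of $\Spec C$, all $\Phi_{ij}^{\pm}$ vanish by (\ref{Phi}). These are the six pairwise products of $P(w_{0}),\ldots,P(w_{3})$. So three of $w_{0},\ldots,w_{3}$ vanish, and $y=0$. Therefore the four equations form a regular sequence on $S$, and the Hilbert series of $C$ is that of $S$ multiplied by $(1-s^{n})(1-s^{n-1})^{3}$. The ring $B/(m,D_{1},D_{2},D_{3})$ is free over $C$ on the squarefree monomials in $u$. Its Hilbert series is thus
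\begin{align}\label{main}
\frac{1-6t^{4n-2}+3t^{6n-4}+6t^{6n-2}-t^{6n}-3t^{8n-4}}{(1-t)^{3}}.
\end{align}

It remains to bound the ideals generated by the $D_{i}$. We have
$$p_{i}D_{i}=p_{j}R_{k}-p_{k}R_{j},\qquad p_{0}D_{i}=y_{j}p_{k}R_{k}-y_{k}p_{j}R_{j}.$$
So $D_{i}\in B/(m)$ is annihilated by $u_{i}$, $p_{0}$ and $p_{i}$. These three polynomials form a regular sequence in $\C[u]$, because $p_{0}\pm u_{j}u_{k}p_{i}=P(u_{j}\pm u_{k})$ when $u_{i}=0$. Hence the three ideals together contribute at most
$$\frac{3t^{4n-2}(1-t^{2n})(1-t^{2n-2})}{(1-t)^{2}}.$$
The sum of this and (\ref{main}) is
$$\frac{1-3t^{4n-2}-3t^{4n-1}+3t^{6n-3}+3t^{6n-2}+3t^{6n-1}-t^{6n}-3t^{8n-3}}{(1-t)^{3}},$$
which equals $h_{n}(t)+t^{6n-3}$.
\end{proof}

Expanding the numerator of $h_{n}$ at $t=1$, we find $h_{n}(1)+1=32n^{3}-36n^{2}+12n=d_{n}$. We now construct this many fixed points. Call $m\in\mf{f}$ generic if its coordinates are linearly independent over $\mathbb{Q}$. For generic $m$, put $\Lambda=\{\pm m_{1},\ldots,\pm m_{n}\}$. Let $\Omega_{m}$ be the set of $x\in\C^{3}$ such that at most one $x_{i}$ is zero and at least three of the $w_{s}(x)$ lie in $\Lambda$. This set is stable under $W$.

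\begin{lem}\label{lower}
For generic $m$, we have $\#\Omega_{m}=d_{n}$. For each $x^{0}\in\Omega_{m}$, there is a point of $\cM^{\TT}$ over $m$ at which $u=x^{0}$.
\end{lem}

\begin{proof}
Recall that $w_{0}+w_{i}=2x_{i}=-(w_{j}+w_{k})$. If no $x_{i}$ is zero, then no two $w_{s}$ are opposite, and by genericity exactly three of them lie in $\Lambda$. This gives $4(8n^{3}-12n^{2}+6n)$ points. If exactly one $x_{i}$ is zero, then all four $w_{s}$ lie in $\Lambda$, and $w_{j}\neq\pm w_{0}$. This gives $3\cdot2n(2n-2)$ points. The total is $d_{n}$.

Take a line in $(u,x)$-space with parameter $\theta$, passing through $(x^{0},x^{0})$ at $\theta=0$ in a general direction. Then each $x_{i}$ and each weight $\rho$ vanishes to order $0$ or $1$ at $\theta=0$. Choosing square roots and putting $z=1$ in (\ref{sqrt}), we get a homomorphism $\cA\rightarrow\C((\theta^{1/2}))$, which maps $H$ to $\C[\theta]$.

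We check that all generators in Lemma \ref{gen} have positive order. This is clear for $r_{i}^{\ep}$, since $u_{i}-x_{i}$ vanishes at $\theta=0$. If no $x^{0}_{i}$ is zero, then the denominators in $Y_{ij}^{\ep,\delta}(f)$ are units and $\varrho_{ij}^{\pm}$ has order at least $1/2$. If $x^{0}_{1}=0$, say, then every $\varrho_{ij}^{\pm}$ has order $1$. Each denominator $x_{1}$ has order $1$ and is accompanied by a factor $E_{1}^{\sigma,\ep}$ of order $1/2$. So again every term has positive order.

Thus the homomorphism takes values in $\C[[\theta^{1/2}]]$, and its value at $\theta=0$ is the required fixed point.
\end{proof}

The next argument, which compares an upper bound at $m=0$ with the number of generic fixed points, is the strategy of \cite{KS}.

\begin{prop}\label{coulomb}
We have $\C[\cM^{\TT}]\cong B$. This algebra is free of rank $d_{n}$ over $\C[m]$, and the Hilbert series of $\C[M^{\TT}]$ is $h_{n}(t)+t^{6n-3}$. An element $f(u,x,m)\in H$ maps to zero in $\C[\cM^{\TT}]$ if and only if $f(x,x,m)=0$ for all generic $m$ and all $x\in\Omega_{m}$.
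\end{prop}

\begin{proof}
By Lemma \ref{upper} and the graded Nakayama lemma, the $\C[m]$-module $B$ is generated by $d_{n}$ elements. By Lemma \ref{lower}, its quotient $\C[\cM^{\TT}]$ has rank at least $d_{n}$. Hence both are free of rank $d_{n}$, they are isomorphic, and the bound in Lemma \ref{upper} is an equality. Also $\C[M^{\TT}]=\C[\cM^{\TT}]/(m)$. Finally, the fiber over a generic $m$ has length $d_{n}$, so it is the reduced set of points found in Lemma \ref{lower}. Together with freeness, this gives the last assertion.
\end{proof}

\subsection{Proofs of Theorems \ref{MainThm} and \ref{image}}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Freeness of the action is Lemma \ref{free}. By Proposition \ref{higgs}, $X$ and $\cX$ are connected. The affinization map of $\cX$ is projective. It is birational, because $\cX\setminus X=\mu^{-1}(\C^{\times}\chi)/G$ is affine. It maps $X$ onto the zero fiber of the map from the affinization to $\C$, which is a hypersurface. So the projective morphism $X\rightarrow\Spec\C[X]$ is generically finite, and hence birational. The scaling action makes it a conical symplectic resolution. The assertions about $M$ in (1) are Lemma \ref{gen} and Theorem \ref{resol}.

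Part (2) follows from Propositions \ref{higgs} and \ref{coulomb}.

For (3), note that both algebras are Artinian and local. The algebra $\C[M^{\TT}]$ is generated by $u_{1},u_{2},u_{3}$, so its embedding dimension is at most $3$. Since $5n-3\geq2$, Proposition \ref{higgs} shows that $H^{2}(X)$ has dimension $3$ and is fixed by $\iota$. It also shows that $\iota$ acts nontrivially on $H^{\ast}(X)$. Thus $H^{\ast}(X)$ is not generated by $H^{2}(X)$, and its embedding dimension is at least $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
By (\ref{rot}), we may replace $X$ by $X_{\chi}$. Fix a generic $m$ and $x\in\Omega_{m}$. We regard $x$ as a diagonal element of $\mf{sl}_{2}^{3}$. Let $L\subset\SL_{2}^{3}$ be its centralizer, and let $U^{0}\subset U$ be the kernel of $(x,m)$. The restriction of $\nu$ to $U^{0}$ is the moment map for $L$. We claim that it takes the value $-c$.

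If no $x_{i}$ is zero, then $L$ is a torus and $U^{0}=T^{\ast}\C^{3}$ with three independent weights. So the moment map is surjective.

If $x_{1}=0$, say, then $L=\SL_{2}\times\Gm^{2}$ and $U^{0}=T^{\ast}(V_{1}\oplus V_{1})$, where $\Gm^{2}$ has weights $x_{2}\pm x_{3}$ on the two summands. We need two matrices of rank at most one, with traces $\alpha_{\pm}=-(c_{2}\pm c_{3})/2$, whose sum has eigenvalues differing by $c_{1}$. The matrices
$$\begin{pmatrix}\alpha_{+}&1\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\ \eta&\alpha_{-}\end{pmatrix}$$
have this property for a suitable $\eta$. Conjugating their sum to diagonal form proves the claim.

The quotient $(U^{0}\cap\nu^{-1}(-c))/T'$ is a union of components of $X_{\chi}^{F}$. It consists of the fixed points at which $m$ acts on the principal $T'$-bundle through the prescribed element. By Lemma \ref{free}, its dimension is $\dim U^{0}-\dim L-3$, which is zero in both cases. So we have found at least $d_{n}$ isolated fixed points. Since $H^{\ast}(X)$ is even, the localization theorem gives $\dim H^{\ast}(X^{F})=\dim H^{\ast}(X)=d_{n}$. Hence there is exactly one fixed point for each $x\in\Omega_{m}$, and there are no others.

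Evenness also implies that $H_{F}^{\ast}(X)\rightarrow H_{F}^{\ast}(X^{F})$ is injective. In the normalization used in Lemma \ref{free}, we have $u_{i}+x_{i}=0$. So the Kirwan image of $f\in H$, restricted to the fixed point labeled by $x$ and evaluated at $m$, is $f(-x,x,m)=f(-x,-x,m)$. Since $\Omega_{m}=-\Omega_{m}$, Proposition \ref{coulomb} shows that the Kirwan map and the surjection $H\rightarrow\C[\cM^{\TT}]$ have the same kernel.
\end{proof}

\begin{rem}
Inverting the quantization parameter $\hbar$ does not repair the quantized conjecture. The $B$-algebra of the quantized Coulomb branch specializes to $\C[\cM^{\chi}]$ at $\hbar=0$. By Lemma \ref{gen} and the graded Nakayama lemma, it is a quotient of $H[\hbar]$. On the other hand, $\iota$ commutes with the scaling action and fixes all tautological classes in $H^{\ast}_{\Gm}(X)$, and the anti-invariant part is free of rank one over $\C[\hbar]$. So at $m=0$ and $\hbar=1$ there is no isomorphism compatible with the maps from $H[\hbar]$.
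\end{rem}

\appendix

\section{A nilpotent orbit closure of type C}

For $n=1$ we identify the Coulomb branch. The answer is the one suggested, through relative Langlands duality, by Garrett's triple product integral \cite{G}.

\begin{thm}
For $n=1$, we have $M\cong\{\Xi\in\mf{sp}_{6}\mid\Xi^{2}=0\}$, with the reduced structure.
\end{thm}

This variety is the closure of the nilpotent orbit of type $(2,2,2)$. It has dimension $12$, and is resolved by the cotangent bundle of the Lagrangian Grassmannian of $\C^{6}$.

\begin{proof}
We use the formulas of Section 2.3 with $m=0$, so $P(w)=-w^{2}$. For $a=(i,\sigma)$, put $-a=(i,-\sigma)$ and $x_{a}=\sigma x_{i}$. Let $v_{a}$ be the vector $(E_{i}^{\sigma,+},E_{i}^{\sigma,-})$, placed in the $i$-th summand of $\C^{2}\oplus\C^{2}\oplus\C^{2}$. By (\ref{det}), the symplectic pairing of $v_{a}$ and $v_{b}$ is $2x_{a}$ if $b=-a$, and is zero otherwise. Define a symmetric tensor $\Xi=\sum\Xi_{ab}\,v_{a}\otimes v_{b}$ by
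$$\Xi_{aa}=0,\qquad\Xi_{a,-a}=1,\qquad\Xi_{ab}=\frac{\varrho_{ij}^{\sigma\tau}}{4x_{a}x_{b}}\quad(a=(i,\sigma),\ b=(j,\tau),\ i\neq j).$$
Its entries in the standard basis are $2u_{i}$, $2r_{i}^{\pm}$ and $Y_{ij}^{\ep,\delta}(1)/4$. So it defines a morphism $M\rightarrow\mf{sp}_{6}$. The diagonal blocks of the corresponding matrix act on $v_{a}$ by $-2x_{a}$. Multiplying the off-diagonal blocks by them gives all $Y_{ij}^{\ep,\delta}(f)$. Also $x_{i}^{2}=u_{i}^{2}-r_{i}^{+}r_{i}^{-}$. By Lemma \ref{gen}, the morphism is a closed embedding.

The equation $\Xi^{2}=0$ means that $\sum_{b}\Xi_{ab}\,x_{b}\,\Xi_{-b,d}=0$ for all $a$ and $d$. Let $a=(i,\sigma)$. For $d=a$, the terms for $b$ and $-b$ cancel. For $d=-a$, the sum is
$$-x_{a}+\frac{8x_{a}(y_{i}+y_{j}-y_{k})+8x_{a}(y_{i}+y_{k}-y_{j})}{16y_{i}}=0.$$
For $d=(j,\tau)$, the sum is
$$\Xi_{ad}\left(-x_{a}+x_{d}+\frac{(x_{a}-x_{d}+x_{k})^{2}-(x_{a}-x_{d}-x_{k})^{2}}{4x_{k}}\right)=0.$$
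Since $M$ is integral of dimension $2\dim T=12$ \cite{BFN}, the theorem follows.
\end{proof}

\section{Symplectic resolution of the Coulomb branch}

\begin{thm}\label{resol}
For every $n\geq1$, the fiber $\cM_{m}$ over a generic $m$ is smooth, and $M$ admits a projective symplectic resolution.
\end{thm}

We recall three known results.
\begin{itemize}
\item Coulomb branches have symplectic singularities \cite{Be}. A conical symplectic singularity which can be smoothed by a Poisson deformation has a projective symplectic resolution \cite[Corollary 5.6]{Na}.
\item Let $\gamma\in\mf{t}$. Let $G_{\gamma}$ be its centralizer, and let $N^{0}$ be the kernel of $(\gamma,m)$ on $N$. The completed local rings of $\cM_{m}$ at points over the image of $\gamma$ in $\mf{t}/W$ are completed local rings of the Coulomb branch of $(G_{\gamma},N^{0})$. This is localization as in \cite[\S5]{BFN}; see also \cite{W} and \cite{DK}.
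\item The Coulomb branch of a quiver of type A is a generalized slice $\overline{\mathcal{W}}{}^{\lambda}_{\mu}$, with $\lambda$ given by the framing \cite{BFN2}. If the framing has total dimension at most one, then $\lambda$ is zero or minuscule, and the slice is smooth \cite{MW}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{resol}]
The variety $M$ is a cone by Lemma \ref{gen}, and $\cM$ is a Poisson deformation of it. So it suffices to show that the Coulomb branch of each $(G_{\gamma},N^{0})$ is smooth. Replacing a summand of $N^{0}$ by its dual does not change the Coulomb branch \cite[\S6]{BFN}, and we do so freely. We distinguish cases according to the $x_{i}$ which vanish at $\gamma$. If $x_{i}(\gamma)\neq0$, then at most one of $u_{i}\pm x_{i}$ occurs in $N^{0}$. We call it $u_{i}'$, choosing either one if neither occurs.

Suppose that no $x_{i}$ vanishes. Then $G_{\gamma}=T$, and the weights of $N^{0}$ are some of the $u_{i}'$ and at most three of the $w_{s}$, each with multiplicity one. They form part of a basis of the character lattice.

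Suppose that only $x_{1}$ vanishes. The weights $u_{1}\pm x_{1}$ and the characters $u_{1}-x_{2}\pm x_{3}$, $u_{2}'$, $u_{3}'$ identify $G_{\gamma}$ with $\GL_{2}\times\Gm^{4}$. Consider the $A_{3}$ quiver with dimension vector $(1,2,1)$ and framing $(0,1,0)$, together with two isolated vertices of dimension one and framing one. Then $N^{0}$ is obtained from it by deleting some arrows and framings.

Suppose that only $x_{1}$ and $x_{2}$ vanish. The weights $u_{1}\pm x_{1}$ and $u_{1}-x_{3}\pm x_{2}$ and the characters $u_{1}-u_{2}-x_{3}$ and $u_{3}'$ identify $G_{\gamma}$ with $\GL_{2}^{2}\times\Gm^{2}$. Now $N^{0}$ is obtained by deletions from the $A_{3}$ quiver with dimension vector $(2,2,1)$ and framing $(1,0,0)$, together with one isolated vertex of dimension one and framing one.

In these three cases, the theory is a product of quiver theories of type A, each with total framing at most one. So its Coulomb branch is smooth.

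Finally, suppose that all $x_{i}$ vanish. Then $G_{\gamma}=G$ and $N^{0}\subset V_{1}\oplus V_{2}\oplus V_{3}$. The coweights of $G$ are the coweights of $\GL_{2}^{3}$ of even total degree. So the Coulomb branch is the quotient of the smooth Coulomb branch of $(\GL_{2}^{3},N^{0})$ by the parity involution. It remains to see that this involution acts freely. The algebra of $(\GL(V_{1}),V_{1})$ contains the odd elements $Y^{\ep}(f)=\sum_{\sigma}f(\sigma x_{1})E_{1}^{\sigma,\ep}/(\sigma x_{1})$, and (\ref{det}) gives
$$\sum_{\ep}\ep\,Y^{\ep}(x_{1})Y^{-\ep}(1)=-4.$$
This algebra embeds in that of $(\GL(V_{1}),0)$, preserving parity \cite[\S5]{BFN}. Hence the odd elements generate the unit ideal in either case, and the involution has no fixed points.
\end{proof}

\end{document}
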